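\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symplectic invariants of corank one singularities]{$C^\infty$ symplectic invariants and normal forms of corank one singularities of integrable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva and Martynchuk proved that action variables are complete $C^\infty$ symplectic invariants of parabolic orbits. We extend their theorem to any number $n$ of degrees of freedom and to generically unfolded corank one orbits of any finite multiplicity, in the presence of a locally free $T^{n-1}$-action. The complete invariants are the actions and the formal actions of the saddles. The latter are often redundant, but not for the elliptic umbilic. We also prove a $C^\infty$ version of the Varchenko--Givental normal form for all infinitesimally stable corank one points. Finally, we classify smooth parabolic orbits by the infinite jet of one function along the hyperbolic branch of the bifurcation diagram.

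\smallskip
\noindent\textit{Keywords}: Liouville integrability; action variables; versal deformations; parabolic orbits.
\end{abstract}

\maketitle

\section{Introduction and summary of the results}

This paper is concerned with the symplectic classification of degenerate singularities of integrable systems in the $C^\infty$ category. An integrable system $(M^{2n},\omega,F)$ consists of a symplectic manifold and a map $F=(F_1,\dots,F_n)$ whose components Poisson commute and are independent almost everywhere. We define $X_{F_i}$ by $\omega(X_{F_i},\cdot)=-\dd F_i$ and write $\phi^t$, $t\in\R^n$, for the joint flow of these fields. The \emph{fibers} are the connected components of the levels of $F$.

\begin{definition}
Two systems are \emph{symplectically equivalent} if some symplectomorphism takes the fibers of one onto the fibers of the other. A \emph{shift} is a map $Q\mapsto\phi^{t(Q)}(Q)$, where the \emph{time} $t$ is a smooth $\R^n$-valued function.
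\end{definition}

It was asked in \cite{BMMT} for which singularities the action variables determine the system up to equivalence. For simple Morse functions on surfaces they do \cite{CV,DMT}. Most results on degenerate singularities are real-analytic. Normal forms near a point come from the work of Varchenko and Givental \cite{VG}, Colin de Verdi\`ere \cite{CdV} and Garay \cite{Ga}. Completeness of the actions was proved for parabolic orbits in \cite{BGK}, and Kudryavtseva \cite{K} has classified the analytic universal unfoldings of all $A_n$ singularities near points, orbits and fibers.

In the smooth category, Kudryavtseva and Martynchuk proved completeness of the actions for parabolic orbits \cite[Theorems 1.3 and 4.1]{KM}, and Martynchuk and V\~u Ng\d{o}c classified $A_k$ Hamiltonians in the plane, without parameters \cite{MV}. We know of no smooth completeness result for other unfolded degenerate orbits. The existence of a smooth symplectic normal form was left open even for a parabolic point \cite[Remark 1.7]{KM}. We treat both problems for singularities of arbitrary finite multiplicity.

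Let $N\subset\R^2\times\R^{n-1}$ be open, with coordinates $(z,\lambda)$, $z=(x,y)$. Let a finite subgroup $G$ of the torus $T=T^{n-1}$ act on $N$, preserving $\lambda$ and a smooth function $H$. Put
$$M=N\times_G T,\qquad F=(H,\lambda).$$
Call a symplectic form on $M$ \emph{admissible} if $\lambda$ is a momentum map of the $T$-action. By the slice theorem, any system in which $n-1$ of the integrals generate a locally free torus action has this form near each orbit of the torus.

Put $f=H(\cdot,0)$. Let $L\subset\{f=0\}$ be a $G$-invariant subset of the plane $\lambda=0$ that is either a critical point of $f$ (the \emph{orbit case}) or a compact connected component of $\{f=0\}$ (the \emph{fiber case}). We consider the following conditions near $L$.
\begin{itemize}
\item[i)] The critical points of $f$ on $L$ have finite multiplicity.
\item[ii)] At every point, a smooth function germ that vanishes at all non-degenerate critical points of the functions $H(\cdot,\lambda)$ lies in the ideal $(H_x,H_y)$.
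\item[iii)] For a dense set of $\lambda$, the function $H(\cdot,\lambda)$ is Morse and takes different values on different $G$-orbits of critical points.
\end{itemize}
All three hold for versal unfoldings. Given i), condition ii) already follows from $\dd H_x\wedge\dd H_y\ne0$ at the critical points (Lemma~\ref{lem:generic}). So for trivial $G$ a generic $H$ satisfies i) and ii), whatever $n$ is. By Hadamard's lemma they also hold for the period-doubling models $x^2\pm y^4+\lambda y^2$, $G=\mathbb Z_2$.

An \emph{oval} is a closed curve without critical points on a level of some $H(\cdot,\lambda)$. The \emph{action} of an oval $\gamma$ is $\frac1{2\pi}\oint_\gamma\alpha$, where $\dd\alpha=\omega|_N$. Together with $\lambda$, these are the action variables of the system. At a non-degenerate saddle $p$ of $H(\cdot,\lambda)$, choose positively oriented coordinates in its plane with $H=H(p)+\xi_1\xi_2$. If the restriction of $\omega$ to the plane has Taylor series $\sum a_{ij}\xi_1^i\xi_2^j\,\dd\xi_1\wedge\dd\xi_2$, we call
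$$I^\times_p(t)=\sum_{k\ge0}\frac{a_{kk}}{k+1}\,t^{k+1}$$
the \emph{formal action} of $p$. This is the invariant of \cite{CV}.

\begin{theorem}\label{thm:actions}
Assume {\rm i)} and {\rm ii)}, and let $\omega_0,\omega_1$ be admissible. The following are equivalent.
\begin{itemize}
\item[\rm(1)] Near $L\times_GT$ there is a diffeomorphism $\Phi$ with $\Phi^*\omega_0=\omega_1$ that is a shift with $T$-invariant time. In particular, $\Phi$ preserves every fiber.
\item[\rm(2)] Near $L$, the two forms give the same action to every oval (for suitable primitives) and the same formal action to every saddle.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:actions}
Assume {\rm i)--iii)}. In the orbit case assume also that the germ of $\{f=0\}$ is a point or a single arc. Then equality of the actions of the ovals alone implies {\rm(1)}. This applies to versal unfoldings of $A_{2k}$, $A^+_{2k+1}$, $D^+_{2k}$, $E_6$ and $E_8$.
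\end{corollary}

\begin{remark}
Suppose that a $T$-equivariant fiberwise diffeomorphism $\Psi$ between two such systems preserves the action variables. Taking for $\omega_1$ the pull-back of the second form, we get a symplectic equivalence $\Psi\circ\Phi^{-1}$ that acts on the set of fibers as $\Psi$ does. The case $H=x^2-y^3+\lambda y$ is that of \cite{KM}.

Condition ii) cannot be omitted, as the example $H=x^2+y^4$, $n=1$, of \cite{MV} shows. Nor can the formal actions: Example~\ref{ex:umbilic} gives two versally unfolded $D_4^-$ orbits that have the same action variables and are not symplectically equivalent.
\end{remark}

We turn to normal forms. Near a corank one point $P$ of any smooth integrable system, after an affine change of $F$, the Darboux--Carath\'eodory theorem gives coordinates centered at $P$ in which
\begin{equation}\label{eq:darboux}
F=(H(z,\lambda),\lambda),\qquad \omega=\dd x\wedge\dd y+\sum\dd\lambda_j\wedge\dd\varphi_j,
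\end{equation}
and $f=H(\cdot,0)$ satisfies $f(0)=0$, $\dd f(0)=0$. Let $\E_z$ be the ring of smooth germs in $z$ at $0$. Put $\{u,w\}=u_xw_y-u_yw_x$ and
$$Q_f=\E_z/\big(f\E_z+\{f,\E_z\}\big).$$
We call $P$ \emph{infinitesimally stable} if $f$ has finite multiplicity and the germs $1$ and $H_{\lambda_j}(\cdot,0)$ span $Q_f$.

\begin{theorem}\label{thm:nf}
Let $P$ be infinitesimally stable, and let $1,e_1,\dots,e_{\mu-1}$ be a basis of $Q_f$ with $e_i(0)=0$.
\begin{itemize}
\item[\rm(a)] There are new $C^\infty$ canonical coordinates $(x,y,\lambda,\varphi)$ centered at $P$ and a diffeomorphism germ $g$ of $\R^n$ such that
$$g\circ F=(\tilde H,\lambda),\qquad \tilde H=f(x,y)+\sum_{i=1}^{\mu-1}\lambda_ie_i(x,y).$$
\item[\rm(b)] If $n-1$ functions of $F$ generate a free $T$-action near the orbit of $P$, then near this orbit there are coordinates $(x,y,\lambda)$, $\varphi\in T$, in which $g\circ F=(\tilde H,\lambda)$ and
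$$\omega=\dd x\wedge\dd y+\sum\dd J_j(\tilde H,\lambda)\wedge\dd\varphi_j$$
for some smooth germs $J_j$.
\end{itemize}
If an orientation-preserving change of variables turns $f$ into a quasi-homogeneous polynomial $f_0$, then infinitesimal stability is equivalent to versality of the unfolding $H$. In this case $f$ may be replaced by $f_0$, and the $e_i$ by a monomial basis of its local algebra.
\end{theorem}

Here and below, $H$ is called versal if $1$ and the $H_{\lambda_j}(\cdot,0)$ span $\E_z/(f_x,f_y)$. The theorem covers all versally unfolded simple singularities, and in particular gives the smooth `Eliasson-type' coordinates at a parabolic point asked for in \cite[Remark 1.7]{KM}.

Near a smooth parabolic orbit, the fibration is given by $x^2-y^3+\lambda y$ and $\lambda$ in suitable coordinates, with $\lambda$ generating a free circle action \cite{KM0}. By Theorem~\ref{thm:nf}, the orbit is therefore symplectically equivalent to the orbit $0\times S^1$ of a model
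\begin{equation}\label{eq:model}
F=(x^2-y^3+\lambda y,\ \lambda),\qquad \omega_J=\dd x\wedge\dd y+\dd(J\circ F)\wedge\dd\varphi
\end{equation}
on $\R^3\times S^1$. Here $J(h,\lambda)$ can be any smooth germ with $J(0)=0$ and $\partial_\lambda J(0)>0$. The closed hyperbolic branch of the bifurcation diagram is $\Sigma^+=\{(2s^3,3s^2):s\ge0\}$.

\begin{theorem}\label{thm:parabolic}
The models \eqref{eq:model} given by $J_0$ and $J_1$ are $C^\infty$ symplectically equivalent as germs at the parabolic orbit if and only if $J_1-J_0$ is flat at every point of $\Sigma^+$ near the origin.
\end{theorem}

For instance, $J_0=\lambda$ and $J_1=\lambda+e^{-1/\lambda^2}$ give inequivalent orbits. So the Taylor series of $J$ at the origin does not classify, which answers another question in \cite[Remark 1.7]{KM}.

The proofs rest on two results about the equation $\{H,u\}=g$ with parameters. Theorem~\ref{thm:exact} is a criterion for smooth solvability, and Theorem~\ref{thm:finite} says that the obstructions form a finitely generated module. Neither uses a normal form of the singularity. Note that the torus action is a hypothesis in Theorems~\ref{thm:actions} and~\ref{thm:nf}(b), and that the fiber case covers only fibers whose reduced neighbourhood is planar.

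\section{Preliminaries}\label{sec:prelim}

We write $\dd_z$ for the differential in $z$ with all other variables fixed, and $O(\eps^\infty)$ for a quantity that is $O(\eps^k)$ for every $k$. The rings $\E_b$ and $\E_{z,b}$ are defined like $\E_z$. We shall use four known facts.

\smallskip
(P1) \emph{Finite determinacy and versality} \cite{AGV,Mar}. Let $W(z,b)$ be a smooth germ such that $W(\cdot,0)$ has a critical point of finite multiplicity at $0$. For large $m$, a change of $z$ depending smoothly on $b$ brings $W$ to the form
\begin{equation}\label{eq:poly}
W=x^m+y^m+\sum_{i+j<m}w_{ij}(b)\,x^iy^j,\qquad w_{ij}\in\E_b.
\end{equation}
Indeed, $W(\cdot,0)$ is equivalent to its Taylor polynomial of degree $m-1$ plus $x^m+y^m$, and the monomials of degree less than $m$ give a versal deformation of the latter.

\smallskip
(P2) \emph{Malgrange's division theorem} \cite{Mat}. For $W$ as in \eqref{eq:poly}, every smooth germ is congruent modulo $W$ to a sum $\sum_{k<m}g_k(y,b)x^k$ with smooth $g_k$.

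\smallskip
(P3) \emph{Uniform semialgebraic bounds} \cite[Chapter 4]{YC}. Let $K\subset\R^2$ be a disk and $q$ a polynomial of degree at most $m$. The set $\{z\in K:|q(z)|<\eps\}$ has at most $C$ components, and any two points of a component can be joined in it by a semialgebraic path of length at most $C$. The constant $C$ depends only on $K$ and $m$.

\smallskip
(P4) \emph{The lemma of Colin de Verdi\`ere and Vey} \cite{CV}. Near a saddle $p$ with $H=H(p)+\xi_1\xi_2$, every smooth $2$-form $\sigma$ in the plane equals $\psi(\xi_1\xi_2)\,\dd\xi_1\wedge\dd\xi_2+\dd v\wedge\dd H$ for some smooth $\psi$ and $v$.

\smallskip
The term $\dd v\wedge\dd H$ contains no monomials $\xi_1^k\xi_2^k$, so the Taylor series of $\psi$ is the derivative of the formal action of $\sigma$. Consider an arc of $\{H=H(p)+t\}$ that passes $p$ in one quadrant, between two fixed transversals. Orient the arc so that the Gelfand--Leray form $\dd x\wedge\dd y/\dd H$ is positive on it. Then
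\begin{equation}\label{eq:log}
\int\sigma/\dd H=-\psi(t)\ln|t|+(\text{a function smooth up to }t=0).
\end{equation}
The product $\psi(t)\ln|t|$ is smooth up to $t=0$ only if $\psi$ is flat there. Hence the formal action does not depend on the coordinates.

The next lemma extends to several times a formula used in \cite{BGK} and \cite[Lemma 2.1]{KM}.

\begin{lemma}\label{lem:shift}
The shift $\Phi$ with time $t$ satisfies $F\circ\Phi=F$ and $\Phi^*\omega=\omega+\sum\dd F_i\wedge\dd t_i$.
\end{lemma}

\begin{proof}
We have $\dd\Phi=\dd\phi^t\circ(\mathrm{id}+\sum X_{F_i}\otimes\dd t_i)$, where $\dd\phi^t$ is taken at fixed $t$ and preserves $\omega$. Now use $\omega(X_{F_i},\cdot)=-\dd F_i$ and $\omega(X_{F_i},X_{F_j})=0$.
\end{proof}

\begin{lemma}\label{lem:generic}
If {\rm i)} holds and $\dd H_x\wedge\dd H_y\ne0$ at the critical points of $f$ on $L$, then {\rm ii)} holds. A versal unfolding of a critical point satisfies {\rm i)--iii)}.
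\end{lemma}

\begin{proof}
Near $L$, the set $C=\{H_x=H_y=0\}$ is an $(n-1)$-dimensional manifold with ideal $(H_x,H_y)$. The non-degenerate critical points are the regular points of $\lambda|_C$. Multiplicity is upper semicontinuous, so $\lambda|_C$ has discrete fibers. By the constant rank theorem its regular points are dense, which gives ii).

For a versal unfolding, i) is clear. The linear parts of $f_x$, $f_y$ and the $H_{\lambda_j}(\cdot,0)$ span all linear functions of $z$, which means that $\dd H_x\wedge\dd H_y\ne0$. Condition iii) is the standard fact that the bifurcation set of a versal unfolding is nowhere dense.
\end{proof}

\section{Relative exactness and the action variables}\label{sec:exact}

\subsection{Relatively exact forms}
Let $\eta=\eta_x\dd x+\eta_y\dd y$, with coefficients that are smooth functions of $(z,\lambda)$ on a neighbourhood $V$ of $L$. The following result is a smooth analogue, with parameters, of Ilyashenko's theorem on polynomial forms with zero periods \cite{Il}.

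\begin{theorem}\label{thm:exact}
Assume {\rm i)} and {\rm ii)}. Suppose that
\begin{itemize}
\item[\rm(a)] $\oint_\gamma\eta=0$ for every oval $\gamma\subset V$;
\item[\rm(b)] at each point of a dense subset of the set of saddles in $V$, the Taylor series of $\dd_z\eta$ in $z$ has the form $\dd_z\hat v\wedge\dd_zH$ for a formal series $\hat v$.
\end{itemize}
Then $\eta=\dd_zu+v\,\dd_zH$ near $L$ for some smooth functions $u,v$ of $(z,\lambda)$.
\end{theorem}

\begin{proof}
We replace the level curves by bands of width $\eps$, find approximate primitives on the bands, and pass to the limit. Put $b=(h,\lambda)$ and $W(z,b)=H(z,\lambda)-h$. We may assume that ii) holds on $V$.

\smallskip
\emph{Step 1: an almost closed extension.} The form $\dd_z\eta$ vanishes at the saddles by (b), and at the centers by (a) and Stokes' formula. By ii) and a partition of unity,
$$\dd_z\eta=\eta_1\wedge\dd_zH$$
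with $\eta_1$ smooth on $V$. We claim that $\eta_1$ again satisfies (a) and (b). Integrating the last equality over the annuli between nearby ovals gives (a). At a saddle as in (b) we have $(\eta_1-\dd_z\hat v)\wedge\dd_zH=0$ formally. Since $H_x,H_y$ are coordinates there, $\eta_1=\dd_z\hat v+\hat v_1\dd_zH$, and so $\dd_z\eta_1=\dd_z\hat v_1\wedge\dd_zH$. This proves the claim.

By induction we get forms $\eta_k$ on $V$ with $\dd_z\eta_k=\eta_{k+1}\wedge\dd_zH$. We sum them as in the Godbillon--Vey algorithm (cf.\ \cite{Mal}). By Borel's lemma there is a smooth family of forms $\Omega(z,\lambda,s)$ with Taylor series $\sum_{k\ge0}\eta_{k+1}s^k/k!$ in $s$. Let $\Theta_b=\Omega(z,\lambda,W(z,b))$. Then
$$\dd_z\Theta_b=(\dd_z\Omega-\partial_s\Omega\wedge\dd_zH)|_{s=W},$$
and the bracket is flat at $s=0$. Also $\Theta_b=\eta_1$ wherever $W=0$.

We next choose an open disk $K\supset L$ and a small ball $\B$ around $b=0$ so that $W$ and $\Theta$ are smooth on $\overline K\times\overline\B$ and the following hold for $b\in\B$ and small $\eps$:
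\begin{itemize}
\item[(E1)] $|\dd_z\Theta_b|\le C_k|W|^k$ for every $k$;
\item[(E2)] $\oint_\gamma\Theta_b=0$ for every oval $\gamma\subset K$ on which $W(\cdot,b)=0$;
\item[(E3)] any two points in a component of $Y(b,\eps)=\{z\in K:|W(z,b)|<\eps\}$ can be joined in it by a path of length at most $l$, with $l$ independent of $b$ and $\eps$.
\end{itemize}

In the orbit case, use the coordinates (P1) for $H$, take a small disk, and apply (P3).

In the fiber case, let $U$ be the component of $\{|f|<r\}$ containing $L$, where $\pm r$ are small regular values. Then $\overline U$ is a compact planar surface bounded by ovals, on which $f$ vanishes only along $L$. Each component of its complement has a single boundary circle. So for small $\lambda$ we can extend $H$ from $\overline U$ to the whole plane with $|H|\ge r/2$ outside $U$. Extend $\Theta_b$ by a cut-off and take $K\supset\overline U$. Then (E1) and (E2) hold. To get (E3), cover $L$ by finitely many disks in $\lambda$-dependent charts in which $H$ is linear or has the form \eqref{eq:poly}. By (P3), $Y(b,\eps)$ is a union of a bounded number of connected open sets of bounded inner diameter, and (E3) follows.

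From now on $b$ lies in a smaller concentric ball, and all estimates are uniform in $b$.

\smallskip
\emph{Step 2: periods in a band.} We claim that
\begin{equation}\label{eq:loop}
\oint_\gamma\Theta_b=O(\eps^\infty)
\end{equation}
uniformly over closed curves $\gamma\subset Y(b,\eps)$ of bounded length.

Let $w(z)$ be the winding number of $\gamma$ around $z$, so that $\oint_\gamma\Theta_b=\int w\,\dd_z\Theta_b$. Since $2\pi|w(z)|\le\int_\gamma|z-z'|^{-1}|\dd z'|$, the integral $\int_K|w|$ is bounded. Choose $\eps'\in(\eps,2\eps)$ such that $\pm\eps'$ are regular values of $W(\cdot,b)$. By (E1), the set $\{|W|\le\eps'\}$ contributes $O(\eps^\infty)$.

Let $O$ be a component of $\{z\in K:|W(z,b)|>\eps'\}$. On $O$ the function $w$ is constant; suppose it is not zero. Then $O$ lies in the convex hull of $\gamma$. Hence $O$ is bounded by finitely many ovals in $K$ of the curve $W(\cdot,b_*)=0$, where $b_*$ is one of the points $(h\pm\eps',\lambda)$. Keeping $O$ fixed, put
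$$\tau(b')=\int_O\dd_z\Theta_{b'}.$$
For $b'$ near $b_*$, these ovals deform into ovals of $W(\cdot,b')=0$ bounding a domain $O'$, and $\int_{O'}\dd_z\Theta_{b'}=0$ by (E2). On the symmetric difference of $O$ and $O'$ we have $W(\cdot,b')=O(|b'-b_*|)$. So $\tau$ is flat at $b_*$ by (E1).

On the other hand, the derivatives of $\tau$ of order $k$ are bounded on $\B$ by $C_k\operatorname{area}(O)$, where $C_k$ depends only on $\Theta$. Taylor's formula at $b_*$ gives $|\tau(b)|\le C'_k\eps^k\operatorname{area}(O)$. Multiplying by $|w|$ and summing over $O$ proves \eqref{eq:loop}.

\smallskip
\emph{Step 3: approximate primitives.} Let $\kappa\ge1$ be a Lipschitz constant of $W$ and put $\rho=\eps/(10\kappa)$. We claim that for every $b_0$ there is a smooth function $S$ on $K\times\B$ with $\|S\|_{C^k}\le C_k\eps^{-k}$ and
\begin{equation}\label{eq:approx}
\dd_zS-\Theta_b=O(\eps^\infty)\quad\text{for } z\in Y(b_0,\eps),\ |b-b_0|<\rho.
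\end{equation}

Take a partition of unity $\{\chi_i\}$ subordinate to disks $K_i$ of radius $\rho$, with bounded overlap and $\|\chi_i\|_{C^k}=O(\eps^{-k})$. Keep only those $i$ for which $K_i$ meets $Y(b_0,\eps)$. The convex set $K_i\cap K$ then lies in $Y(b_0,2\eps)$; pick a point $z_i$ in it. Fix a base point in each component of $Y(b_0,2\eps)$, and let $\gamma_i$ be a path as in (E3) from the base point to $z_i$. Put
$$S_i(z,b)=\int_{\gamma_i+[z_i,z]}\Theta_b,\qquad S=\sum\chi_iS_i.$$
The $S_i$ are bounded in every $C^k$, which gives the bound on $S$.

Let $z,b$ be as in \eqref{eq:approx}. If $z\in K_i$, the path defining $S_i$ lies in $Y(b,3\eps)$. Then $\dd_zS_i-\Theta_b=O(\eps^\infty)$ by (E1) and the homotopy formula along the segment. If $z\in K_i\cap K_{i'}$, then $S_i-S_{i'}=O(\eps^\infty)$ by \eqref{eq:loop}. Since $\sum\chi_i=1$ near $z$, these two estimates give \eqref{eq:approx}.

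\smallskip
\emph{Step 4: passage to the limit.} Let $\eps_j=2^{-j}\eps_0$ with $\eps_0$ small. For each $j$ take a partition of unity $\{\psi_{j\nu}(b)\}$ on a fixed neighbourhood of $b=0$, subordinate to balls $\B_{j\nu}$ with centers $b_{j\nu}$ and radius $\eps_j/(10\kappa)$. We require bounded overlap and $C^k$-norms $O(\eps_j^{-k})$. Let $Y_{j\nu}=Y(b_{j\nu},\eps_j)$, and let $S_{j\nu}$ be the corresponding function from Step 3. By the choice of the radii,
\begin{itemize}
\item $z\in Y_{j\nu}$ whenever $z\in K$ and $F(z,\lambda)\in\B_{j\nu}$;
\item $Y_{j+1,\nu'}\subset Y_{j\nu}$ whenever $\B_{j+1,\nu'}$ meets $\B_{j\nu}$.
\end{itemize}

Substitute $b=F(z,\lambda)$ and define, on a fixed neighbourhood of $L$,
$$v_j=\sum_\nu\psi_{j\nu}(b)S_{j\nu}(z,b).$$
The dependence through $b$ contributes only multiples of $\dd_zH$ to $\dd_zv_j$. Hence \eqref{eq:approx} gives $\dd_zv_j\wedge\dd_zH\to\eta_1\wedge\dd_zH$.

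The $v_j$ need not converge, so we correct them by first integrals. Put $\Delta_{\nu\nu'}=S_{j+1,\nu'}-S_{j\nu}$. Mark a point in each component of $Y_{j+1,\nu'}$, and let $o_{\nu'}(z)$ be the marked point in the component of $z$. Define
$$w_j=\sum_{\nu,\nu'}\psi_{j\nu}(b)\,\psi_{j+1,\nu'}(b)\big[\Delta_{\nu\nu'}(z,b)-\Delta_{\nu\nu'}(o_{\nu'}(z),b)\big].$$
The map $o_{\nu'}$ is defined and locally constant near the support of each term. So $w_j$ is smooth, $\|w_j\|_{C^k}=O(\eps_j^{-k})$, and $w_j-(v_{j+1}-v_j)$ is locally a function of $F$.

For $b\in\B_{j\nu}\cap\B_{j+1,\nu'}$, estimate \eqref{eq:approx} gives $\dd_z\Delta_{\nu\nu'}=O(\eps_j^\infty)$ on all of $Y_{j+1,\nu'}$. By (E3), $\|w_j\|_{C^0}=O(\eps_j^\infty)$. On any ball we have the interpolation inequality $\|w\|_{C^k}^2\le C\|w\|_{C^0}\|w\|_{C^{2k}}$, so $\|w_j\|_{C^k}=O(\eps_j^\infty)$ there for every $k$. Therefore $v=v_0+\sum_jw_j$ is smooth, and
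$$\dd_zv\wedge\dd_zH=\lim_j\dd_zv_j\wedge\dd_zH=\eta_1\wedge\dd_zH=\dd_z\eta.$$

Thus $\eta-v\,\dd_zH$ is $\dd_z$-closed and has zero integral over every oval. In the orbit case it is exact on a small disk. In the fiber case it is exact on $U$, taken with a smaller $r$, because the boundary circles generate $H_1(U)$ and persist as ovals for small $\lambda$. Integrating from a fixed point gives a primitive $u$ that is smooth in $(z,\lambda)$.
\end{proof}

\begin{lemma}\label{lem:visible}
Under the assumptions of Corollary~\ref{cor:actions}, if $\dd_z\eta$ is $G$-invariant, then {\rm(a)} implies {\rm(b)} on a smaller neighbourhood of $L$.
\end{lemma}

\begin{proof}
In the orbit case, choose a small closed disk whose boundary meets $\{f=0\}$ transversally and in at most two points. In the fiber case use $\overline U$ instead. Saddles persist under a change of $\lambda$, so those lying over values of $\lambda$ as in iii) are dense. Let $p$ be such a saddle, close to $L$.

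In the chosen domain, the component of the level through $p$ is a planar graph with four-valent vertices and at most two free ends. It is not a tree, so it has a bounded face. The boundary of this face is a limit of ovals $\gamma_t\subset\{H=H(p)+t\}$. Differentiating $\oint_{\gamma_t}\eta=0$ gives $\oint_{\gamma_t}\dd_z\eta/\dd H=0$.

By \eqref{eq:log}, the sum of the functions $\psi$ over the corners of the face is flat. All corners lie in the orbit $Gp$. The group $G$ preserves the orientation of the planes, as it preserves the admissible forms. So all these functions have the Taylor series of the function $\psi$ at $p$. That series is therefore zero, and (P4) gives (b).
\end{proof}

\subsection{Completeness of the invariants}

\begin{proof}[Proof of Theorem~\ref{thm:actions} and Corollary~\ref{cor:actions}]
If (1) holds, then $\omega_1-\omega_0=-\dd(\sum t_i\dd F_i)$ by Lemma~\ref{lem:shift}. This primitive vanishes on the ovals, and on each plane $\omega_1-\omega_0=\dd_zH\wedge\dd_zt_1$. This gives (2).

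Conversely, $\omega_1-\omega_0$ is closed and annihilates the generators of $T$. So it comes from a $G$-invariant form on $N$. Equality of the actions means that this form has a primitive $\eta$ with zero integrals over the ovals. The restriction of $\eta$ to the planes satisfies (b): by (P4) under assumption (2), and by Lemma~\ref{lem:visible} in the situation of the corollary. Theorem~\ref{thm:exact} gives $\eta=\dd u+\sum v_i\dd F_i$, the terms containing $\dd\lambda_j$ being absorbed in $v_2,\dots,v_n$. Hence
$$\omega_1-\omega_0=\sum\dd v_i\wedge\dd F_i.$$
After averaging over $G$, the $v_i$ are $T$-invariant functions on $M$.

Let $\Phi$ be the shift with time $-v$ for $\omega_0$. It is defined near the compact invariant set $L\times_GT$, and $\Phi^*\omega_0=\omega_1$. As $\omega_1$ is non-degenerate, $\Phi$ is a local diffeomorphism. In the orbit case it restricts to a translation of the orbit, so it is a diffeomorphism near the orbit. In the fiber case it is a proper map of a connected saturated neighbourhood to itself, hence a covering. Being homotopic to the identity, it has one sheet.
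\end{proof}

\begin{example}[\emph{The elliptic umbilic}]\label{ex:umbilic}
Let $n=4$, let $G$ be trivial, and let
$$H=x^3/3-xy^2+\lambda_1x+\lambda_2y+\lambda_3(x^2+y^2).$$
Let $\Lambda$ be the open set of those $\lambda$ for which all real critical points are non-degenerate saddles. Over $\Lambda$ there are no ovals. The set $\Lambda$ contains the points $(s^2,0,0)$, $s>0$, for which the critical points are $(0,\pm s)$, joined by a separatrix on the line $x=0$. Choose a smooth $k(\lambda)\ge0$ that is positive exactly on $\Lambda$. Let $\omega_0$ be the canonical form and
$$\omega_1=\omega_0+\dd\big(k(\lambda)\,xy\,\dd y\big).$$
The two systems have the same action variables. We show that their germs at the orbit $0\times T$ are not symplectically equivalent.

Suppose that two critical points of some $H(\cdot,\lambda)$ lie on one level. This level is a cubic, so it contains the line through them. After a rotation by a multiple of $2\pi/3$, which preserves the family, the line is $x=\mathrm{const}$. This forces $\lambda_2=0$, and the two points are $(\lambda_3,\pm y_0)$ with $y_0\neq0$. Thus, for $\omega_0$, the field $X_H$ has the same non-zero Lyapunov exponents $\pm2y_0$ on any two singular orbits in one fiber.

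Now let $\Phi$ be an equivalence with $\Phi^*\omega_0=\omega_1$, and put $\hat H=H\circ\Phi$. Consider the fiber through $(0,\pm s)$ over $\lambda=(s^2,0,0)$. Its two singular orbits are its non-manifold points, so $\Phi$ maps them to two singular orbits of one fiber. Hence the $\omega_1$-field of $\hat H$ has equal non-zero exponents on them.

But $\hat H$ is constant on fibers, so $\dd_z\hat H=a\,\dd_zH$ along the separatrix with $a$ constant. The reduced field of $\hat H$ there is $a(s^2-y^2)(1+ky)^{-1}\partial_y$. Its exponents at the two ends have absolute values $2|a|s/(1\pm ks)$, which are different or both zero. This is a contradiction.
\end{example}

\section{Normal forms in the smooth case}\label{sec:nf}

\subsection{A finiteness theorem}
Let $W(z,b)$ be a smooth germ, with any number of parameters $b$. Suppose that $f=W(\cdot,0)$ vanishes at $0$ and has a critical point of finite multiplicity there.

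\begin{theorem}\label{thm:finite}
If $e_0,\dots,e_{\mu-1}\in\E_z$ span $Q_f$, then every $g\in\E_{z,b}$ can be written as
$$g=\sum c_i(b)e_i(z)+\{W,u\}+vW,\qquad c_i\in\E_b,\quad u,v\in\E_{z,b}.$$
\end{theorem}

The holomorphic counterpart is the finiteness of the Brieskorn lattice, on which \cite{Ga} is based; we do not use it. Our proof borrows from Mather's proof of the division theorem \cite{Mat} the use of Fourier modes and of contours that avoid the roots of a polynomial. It also needs the following form of Weierstrass's interchange of argument and parameter for Abelian differentials of the third kind (see \cite{Ba}). We suppress $b$ in the notation.

\begin{lemma}\label{lem:kernel}
Let $W$ be as in \eqref{eq:poly}, let $p=(\xi,\zeta)$ be a second copy of $z$, and put
$$R(z,p)=\frac{W(x,\zeta)-W(\xi,\zeta)}{(x-\xi)(y-\zeta)},$$
$$\mathcal D=W_x(z)\partial_y-W_y(z)\partial_x+W_x(p)\partial_\zeta-W_y(p)\partial_\xi.$$
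There are polynomials $\Pi_1,\Pi_2$ in $(z,p)$ of degree less than $2m$, with coefficients smooth in $b$, such that
$$\mathcal DR=\Pi_1-\Pi_2\,\frac{W(z)-W(p)}{(y-\zeta)^2}.$$
\end{lemma}

\begin{proof}
Put $X=x-\xi$, $Y=y-\zeta$ and $A=YR$. Then $A$ is a polynomial, and $W(z)-W(p)=XA+YB$ for a polynomial $B$. Let $a_1,a_2,a_3$ be the averages of $W_{xx},W_{xy},W_{yy}$ over the segment $[p,z]$. They are polynomials, and
$$\mathcal DY=a_1X+a_2Y,\qquad \mathcal DX=-a_2X-a_3Y.$$
Since $\mathcal D(XA+YB)=0$, the product $X(\mathcal DA-a_2A+a_1B)$ is divisible by $Y$. So $\mathcal DA-a_2A+a_1B=Y\Pi_1$ for a polynomial $\Pi_1$. Finally,
$$\mathcal DR=\frac{\mathcal DA-a_2A}{Y}-\frac{a_1XA}{Y^2}=\Pi_1-a_1\frac{W(z)-W(p)}{Y^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Consider the $\E_b$-module
$$\mathcal M=\E_{z,b}/\big(\{W,\E_{z,b}\}+W\E_{z,b}\big).$$
By Hadamard's lemma $\mathcal M/(b)\mathcal M=Q_f$. By Nakayama's lemma it is therefore enough to show that $\mathcal M$ is finitely generated. A change of $z$ multiplies the bracket by a unit and does not change $\mathcal M$ up to isomorphism. So we may assume that $W$ has the form \eqref{eq:poly} for $b$ near a closed ball $\B$.

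Let $\Delta(\zeta,b)=\prod_\xi W_x(\xi,\zeta,b)$, the product being over the complex roots $\xi$ of $W(\cdot,\zeta,b)$. This resultant is a polynomial in $\zeta$ of degree $\ell=m(m-1)$, with smooth coefficients and constant non-zero leading coefficient. Fix $r>2$ such that all its roots satisfy $|\zeta|<r-1$. We show that $\mathcal M$ is generated by the finite-dimensional space
$$\mathcal V=\operatorname{span}\{x^iy^j/(y-r):\ i+j\le2m\},$$
which contains all polynomials of degree less than $2m$. We work with complex-valued functions of real $z\in[-1,1]^2$ and take real parts at the end.

Let $0\le k<m$, $\nu\in\mathbb Z$ and $\delta=1/(1+|\nu|)$. We claim that on $[-1,1]^2\times\B$
\begin{equation}\label{eq:mode}
x^ke^{i\nu y}=e+\{W,u\}+vW,\qquad e(\cdot,b)\in\mathcal V,
\end{equation}
with $e,u,v$ \emph{moderate}. By this we mean that their $C^j$-norms are at most $C_j\delta^{-N_j}$, where $C_j$ and $N_j$ depend only on $W$ and $j$.

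The claim implies the theorem. Indeed, by (P2) we may take $g=\sum_{k<m}g_k(y,b)x^k$, and after a cut-off the $g_k$ extend $2\pi$-periodically in $y$. Their Fourier coefficients $g_{k\nu}(b)$ are $O(\delta^\infty)$ in every $C^j$-norm. Multiplying \eqref{eq:mode} by $g_{k\nu}$ and summing gives series that converge in $C^\infty$.

Equation \eqref{eq:mode} is linear over functions of $b$. By a partition of unity, it suffices to prove the claim on each ball $|b-b_0|<c\delta^\ell$, uniformly in $b_0$, with $c>0$ a small constant.

Choose $s\in[\delta,2\delta]$ at distance at least $\delta/(2\ell+2)$ from $|\operatorname{Im}\zeta|$ for each of the $\ell$ roots $\zeta$ of $\Delta(\cdot,b_0)$. Let $\Gamma$ be the boundary of the rectangle $|\operatorname{Re}\zeta|\le r$, $|\operatorname{Im}\zeta|\le s$, regarded as a counterclockwise path that starts at $\zeta=r$. On $\Gamma$ we have $|\Delta(\zeta,b)|\ge c_1\delta^\ell$ at $b=b_0$. If $c$ is small, this remains true on the whole ball with $c_1/2$ in place of $c_1$.

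Thus the $m$ roots $\xi(\zeta,b)$ are simple. They can be continued along $\Gamma$ and are smooth in $b$. They are also bounded, so $|W_x(p)|\ge c_2\delta^\ell$ at $p=p(\zeta)=(\xi(\zeta,b),\zeta)$. By implicit differentiation, $\xi$ and $1/W_x(p)$ are moderate functions of $b$, uniformly on $\Gamma$. Since $|y-\zeta|\ge\delta$, the function $1/(y-\zeta)$ is moderate too.

Along a branch $p(\zeta)$ we have $W(p)=0$ and $\mathcal DR=\{W,R\}+W_x(p)\frac{\dd}{\dd\zeta}R$. Divide the identity of Lemma~\ref{lem:kernel} by $W_x(p)$ and integrate along $\Gamma$ from $r$ to $\zeta$:
\begin{multline*}
R(z,p(\zeta))=R(z,p(r))+\int_r^\zeta\frac{\Pi_1\,\dd\zeta'}{W_x(p)}\\
-\Big\{W,\int_r^\zeta\frac{R\,\dd\zeta'}{W_x(p)}\Big\}-W\int_r^\zeta\frac{\Pi_2\,\dd\zeta'}{(y-\zeta')^2W_x(p)},
\end{multline*}
where $p=p(\zeta')$ under the integrals. The first two terms lie in $\mathcal V$. So this is a moderate decomposition of $R(z,p(\zeta))$ of the type \eqref{eq:mode}, uniformly in $\zeta\in\Gamma$.

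Finally, Lagrange interpolation in $x$ and Cauchy's formula give
$$\frac{x^k}{y-\zeta}=\sum_\xi\frac{\xi^k}{W_x(p)}R(z,p),\qquad
x^ke^{i\nu y}=-\frac1{2\pi i}\int_\Gamma e^{i\nu\zeta}\frac{x^k}{y-\zeta}\,\dd\zeta.$$
Since $|e^{i\nu\zeta}|\le\exp 2$ on $\Gamma$, the claim follows.
\end{proof}

\subsection{Area-preserving versal deformations}
The homotopy method, as used in \cite{CdV,Ga}, now gives a smooth version of the versality theorem for plane curves. For $f=x^2\pm y^k$ the statement is closely related to Kostov's theorems on forms $a(y)(\dd y)^\alpha$ on the complex and real line \cite{Ko1,Ko2}.

\begin{theorem}\label{thm:versal}
Under the assumptions of Theorem~\ref{thm:finite}, there are smooth germs $a_i(b)$ and $E(z,b)$ and a smooth family $\chi_b$ of area-preserving local diffeomorphisms such that $a(0)=0$, $E(\cdot,0)=1$, $\chi_0=\mathrm{id}$ and
\begin{equation}\label{eq:versal}
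\Big(f+\sum a_i(b)e_i\Big)\circ\chi_b=E\,W.
\end{equation}
\end{theorem}

\begin{proof}
Put $W_t=f+t(W-f)+\sum a_ie_i$, with the $a_i$ as new variables. Write $\partial_tW_t=W-f=\sum b_jg_j$. For each $t_0\in[0,1]$, the function $W_t$ is a deformation of $f$ with parameters $(b,a,t-t_0)$. Apply Theorem~\ref{thm:finite} to each $g_j$, multiply by $b_j$, and glue by a partition of unity in $t$. Near $\{z=b=a=0\}\times[0,1]$ we get
$$\partial_tW_t=\sum c_i(b,a,t)e_i+\{W_t,u\}+vW_t,$$
where $c_i,u,v$ vanish at $b=0$.

The field $Z=\partial_t-\sum c_i\partial_{a_i}-\{\cdot,u\}$ satisfies $ZW_t=vW_t$ and equals $\partial_t$ at $b=0$. Its $a$-component does not depend on $z$, and its $z$-component is Hamiltonian. So its flow from $t=1$ to $t=0$ sends $(z,b,0)$ to $(\chi_b(z),b,a(b))$ with $\chi_b$ area-preserving. Integrating $ZW_t=vW_t$ along the trajectories gives \eqref{eq:versal}.
\end{proof}

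The next lemma is known in the analytic category (cf.\ \cite{Gi,CdV}).

\begin{lemma}\label{lem:qh}
Let $f=f_0\circ\beta$, where $f_0$ is quasi-homogeneous and $\beta$ is an orientation-preserving diffeomorphism germ. Then $f\E_z+\{f,\E_z\}=(f_x,f_y)$. Moreover, $f_0\circ\chi=E_0f$ for some area-preserving germ $\chi$ and some unit $E_0$.
\end{lemma}

\begin{proof}
Let $Z=w_1x\partial_x+w_2y\partial_y$ be the Euler field, with $w_i>0$, $w_1+w_2=1$ and $Zf_0=w_0f_0$. For any smooth $\rho$, the function $s=\int_0^1\rho(t^{w_1}x,t^{w_2}y)\,\dd t$ solves $\operatorname{div}(sZ)=s+Zs=\rho$. So every vector field is the sum of a multiple of $Z$ and a Hamiltonian field. This proves the first assertion for $f_0$. It follows for $f$, because $\beta$ multiplies the bracket by a unit.

Now define $\rho>0$ by $(\beta^{-1})^*\dd x\wedge\dd y=\rho\,\dd x\wedge\dd y$, and let $\theta=(s^{w_1}x,s^{w_2}y)$. The pull-back by $\theta$ multiplies $w_1x\,\dd y-w_2y\,\dd x$ by $s$ and $f_0$ by $s^{w_0}$. Hence $\theta^*\dd x\wedge\dd y=\rho\,\dd x\wedge\dd y$, and $\chi=\theta\circ\beta$ is as required.
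\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
(a) Start from \eqref{eq:darboux}. Apply Theorem~\ref{thm:versal} to $W=H(z,\lambda)-h$, with $b=(h,\lambda)$ and $e_0=1$. Differentiating \eqref{eq:versal} at $b=0$ gives $\sum_i\partial_{b_j}a_i(0)\,e_i=\partial_{b_j}W(\cdot,0)$ in $Q_f$. By infinitesimal stability, $a$ is a submersion. Complete $(-a_0,a_1,\dots,a_{\mu-1})$ to a diffeomorphism germ $g=(g_0,\dots,g_{n-1})$ of $(\R^n,0)$.

The diffeomorphism $(z,b)\mapsto(\chi_b(z),g(b))$ maps the hypersurface $\{H=h\}$ onto $\{\tilde H=h\}$. Both hypersurfaces have coordinates $(z,\lambda)$. Therefore
$$\Psi(z,\lambda,\varphi)=\big(\chi_b(z),g_1(b),\dots,g_{n-1}(b),\varphi\big),\qquad b=F(z,\lambda),$$
is a diffeomorphism germ, and $(\tilde H,\lambda)\circ\Psi=g\circ F$.

Since $\chi_b$ preserves area, $\chi_b^*(x\,\dd y)-x\,\dd y=\dd_zS(z,b)$ for a smooth $S$. Put $\alpha=x\,\dd y-\sum\varphi_j\dd\lambda_j$. Then $\Psi^*\alpha-\alpha$ is the sum of $\dd(S(z,F))$ and a combination of the $\dd F_i$. So
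$$\Psi^*\omega=\omega+\sum\dd v_i\wedge\dd F_i,$$
and after subtracting constants we have $v(P)=0$. The shift $\Phi$ with time $-v$ fixes $P$ and satisfies $\Phi^*\omega=\Psi^*\omega$. In particular it is a local diffeomorphism. The map $\Psi\circ\Phi^{-1}$ gives the required coordinates.

(b) Write the generators of the action as $J_j(\tilde H,\lambda)$. Since $\dd\tilde H(P)=0$, their Hamiltonian fields at $P$ span the same space as the $\partial_{\varphi_j}$. So $\{\varphi=0\}$ is a slice, and on it $\omega=\dd x\wedge\dd y$. Extend $x,y$ from the slice invariantly, and take the group parameter as the new $\varphi$. The relations $\omega(\partial_{\varphi_j},\cdot)=-\dd J_j$ give the stated form of $\omega$.

In the quasi-homogeneous case, Lemma~\ref{lem:qh} identifies $Q_f$ with the local algebra, so stability means versality. Apply Theorem~\ref{thm:versal} to $(E_0W)\circ\chi^{-1}$. This is a deformation of $f_0$ whose $b$-derivatives span $Q_{f_0}$. The rest of the proof is unchanged, with $\chi_b\circ\chi$ in place of $\chi_b$.
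\end{proof}

\section{Classification of parabolic orbits}\label{sec:parabolic}

In the model \eqref{eq:model} there is one oval over each point of the swallow-tail domain $D=\{h^2<4(\lambda/3)^3\}$, and there are no others. Its action $I(h,\lambda)=\frac1{2\pi}\oint x\,\dd y>0$ does not depend on $J$. It satisfies $I(s^3h,s^2\lambda)=s^{5/2}I(h,\lambda)$ and $\partial_hI>0$. It extends smoothly across the elliptic branch, with $\partial_hI>0$ there too.

Integrating \eqref{eq:log} and using homogeneity, we find that in $D$ near $\Sigma^+\setminus0$
\begin{equation}\label{eq:AB}
I=A\ln A+B.
\end{equation}
Here $A$ and $B$ are smooth near $\Sigma^+\setminus0$, and $A$ is a defining function of this curve, positive in $D$. On the curve, $B=I=c\lambda^{5/4}$ with $c>0$. Hence $(A,B)$ are local coordinates at every point of $\Sigma^+\setminus0$.

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
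\emph{Necessity.} Let $\Phi$ be an equivalence with $\Phi^*\omega_{J_1}=\omega_{J_0}$. It maps Liouville tori to Liouville tori, so near the origin it induces a map $g$ of $D$ to itself.

Let $\alpha_i=x\,\dd y+(J_i\circ F)\dd\varphi$. The closed form $\Phi^*\alpha_1-\alpha_0$ has zero integral over the parabolic orbit, so it is exact. In the homology of a torus, the oval generates the kernel of the map to $H_1(\R^3\times S^1)$. Therefore
\begin{equation}\label{eq:inv}
I\circ g=I,\qquad J_0=\pm J_1\circ g+kI
\end{equation}
for a fixed sign and a fixed integer $k$.

Consider the frontier of the union of the tori. The points of it at which the fiber is a smooth surface are exactly the regular points of the homoclinic loops (times $S^1$). So $\Phi$ preserves this set of points. At such a point $F$ and $F\circ\Phi$ are submersions with the same local fibers. Hence $g$ extends to a local diffeomorphism at each point of $\Sigma^+\setminus0$, preserving this curve. Since $I$ is strictly monotone on $\Sigma^+$, the map $g$ fixes $\Sigma^+\setminus0$ pointwise.

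The ratio $(A\circ g)/A$ is smooth and positive. So \eqref{eq:AB} and $I\circ g=I$ show that $(A\circ g-A)\ln A$ is smooth up to the curve. Thus $A\circ g-A$ is flat along it, and then so is $B\circ g-B$. It follows that $g-\mathrm{id}$ is flat along $\Sigma^+\setminus0$.

Since $I$ is not smooth up to the curve, $k=0$ in \eqref{eq:inv}. So $J_0\mp J_1$ is flat along $\Sigma^+\setminus0$, and by continuity at the origin. The condition $\partial_\lambda J_i(0)>0$ selects the upper sign.

\smallskip
\emph{Sufficiency.} We move $J_0$ to $J_1$ along the level curves of $I$. On $D$ put $\bar y=-\partial_\lambda I/\partial_hI$. This is the time average of $y$ over the oval. By homogeneity,
$$\bar y=\sqrt\lambda\,q(\tau),\qquad \tau=\frac{h}{2(\lambda/3)^{3/2}}\in(-1,1).$$
The function $q$ is bounded and is smooth up to $\tau=-1$. By \eqref{eq:AB}, its derivatives grow at most like powers of $1/(1-\tau)$ as $\tau\to1$. Extend $q$ smoothly to $(-\infty,1)$ so that it vanishes for $\tau\le-2$. Put $\bar y=0$ where $\tau\ge1$ or $\lambda\le0$.

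Then $\bar y$ is smooth outside $\Sigma^+$ and tends to $0$ at the origin. Where $-2\le\tau<1$, the distance to $\Sigma^+$ is at most $\lambda^{3/2}(1-\tau)$. So each derivative of $\bar y$ is bounded near the origin by a negative power of this distance.

Let $J_t=J_0+t(J_1-J_0)$, $t\in[0,1]$, and put
$$c_t=\frac{J_0-J_1}{\partial_\lambda J_t+\bar y\,\partial_hJ_t},\qquad Z_t=c_t\,(\partial_\lambda+\bar y\,\partial_h).$$
The denominator is bounded away from zero near the origin, and the numerator is flat along $\Sigma^+$. Hence $c_t$ and $c_t\bar y$ are smooth in $(h,\lambda,t)$ and flat along $\Sigma^+$. By construction, $Z_tJ_t+\partial_tJ_t=0$, and $Z_tI=0$ on $D$.

Next we lift $Z_t$ to $\R^3$. With $H=x^2-y^3+\lambda y$, the function $(c_t\bar y)\circ F-y\,(c_t\circ F)$ vanishes on the critical curve $H_x=H_y=0$. Indeed, $c_t=0$ at the saddles and $\bar y=y$ at the centers. By Hadamard's lemma this function equals $\xi_1H_x+\xi_2H_y$ with smooth $\xi_i$. As it is flat at the origin, $\xi_i(0)=0$. The field
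$$\xi_1\partial_x+\xi_2\partial_y+(c_t\circ F)\,\partial_\lambda$$
vanishes at the origin and projects to $Z_t$ under $F$.

Let $\psi_t$ be its flow. It takes ovals to ovals, preserves their actions, and satisfies $J_t\circ F\circ\psi_t=J_0\circ F$. For $\Psi=\psi_1\times\mathrm{id}$ we get
$$\Psi^*\omega_{J_1}=\omega_{J_0}+\dd\eta,\qquad \eta=\psi_1^*(x\,\dd y)-x\,\dd y,$$
and $\eta$ has zero integrals over the ovals. By Lemma~\ref{lem:visible} and Theorem~\ref{thm:exact}, $\dd\eta=\dd v_1\wedge\dd H+\dd v_2\wedge\dd\lambda$ with smooth $v_i(x,y,\lambda)$. The shift $\Phi$ with time $-v$ for $\omega_{J_0}$ satisfies $\Phi^*\omega_{J_0}=\Psi^*\omega_{J_1}$ and restricts to a rotation of the parabolic orbit. So it is a diffeomorphism near the orbit, and $\Psi\circ\Phi^{-1}$ is the required equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.\,I. Arnold, S.\,M. Gusein-Zade, and A.\,N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

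\bibitem{Ba} H.\,F. Baker, \emph{Abel's theorem and the allied theory}, Cambridge University Press, 1897.

\bibitem{BGK} A. Bolsinov, L. Guglielmi, and E. Kudryavtseva, \emph{Symplectic invariants for parabolic orbits and cusp singularities of integrable systems}, Phil. Trans. R. Soc. A \textbf{376} (2018); arXiv:1802.09910.

\bibitem{BMMT} A. Bolsinov, V. Matveev, E. Miranda, and S. Tabachnikov, \emph{Open problems, questions and challenges in finite-dimensional integrable systems}, Phil. Trans. R. Soc. A \textbf{376} (2018); arXiv:1804.03737.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Singular Lagrangian manifolds and semiclassical analysis}, Duke Math. J. \textbf{116} (2003), 263--298.

\bibitem{CV} Y. Colin de Verdi\`ere and J. Vey, \emph{Le lemme de Morse isochore}, Topology \textbf{18} (1979), 283--293.

\bibitem{DMT} J.-P. Dufour, P. Molino, and A. Toulet, \emph{Classification des syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de Fomenko}, C. R. Acad. Sci. Paris \textbf{318} (1994), 949--952.

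\bibitem{Ga} M.\,D. Garay, \emph{An isochore versal deformation theorem}, Topology \textbf{43} (2004), 1081--1088.

\bibitem{Gi} A.\,B. Givental, \emph{Singular Lagrangian manifolds and their Lagrangian maps}, J. Soviet Math. \textbf{52} (1990), 3246--3278.

\bibitem{Il} Yu.\,S. Ilyashenko, \emph{The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial}, Math. USSR-Sb. \textbf{7} (1969), 353--364.

\bibitem{Ko1} V.\,P. Kostov, \emph{Versal deformations of differential forms of degree $\alpha$ on a line}, Funct. Anal. Appl. \textbf{18} (1984), 335--337.

\bibitem{Ko2} V.\,P. Kostov, \emph{Versal deformations of differential forms of real degree on the real line}, Math. USSR-Izv. \textbf{37} (1991).

\bibitem{K} E.\,A. Kudryavtseva, \emph{Symplectic classification for universal unfoldings of $A_n$ singularities in integrable systems}, arXiv:2505.12169.

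\bibitem{KM0} E. Kudryavtseva and N. Martynchuk, \emph{Existence of a smooth Hamiltonian circle action near parabolic orbits}, arXiv:2106.04838.

\bibitem{KM} E. Kudryavtseva and N. Martynchuk, \emph{$C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems}, arXiv:2110.13758.

\bibitem{Mal} B. Malgrange, \emph{Frobenius avec singularit\'es. I. Codimension un}, Publ. Math. IH\'ES \textbf{46} (1976), 163--173.

\bibitem{Mar} J. Martinet, \emph{Singularities of smooth functions and maps}, London Math. Soc. Lecture Note Ser. 58, Cambridge University Press, 1982.

\bibitem{MV} N. Martynchuk and S. V\~u Ng\d{o}c, \emph{On the symplectic geometry of $A_k$ singularities}, arXiv:2305.01814.

\bibitem{Mat} J.\,N. Mather, \emph{Stability of $C^\infty$ mappings. I. The division theorem}, Ann. of Math. \textbf{87} (1968), 89--104.

\bibitem{VG} A.\,N. Varchenko and A.\,B. Givental, \emph{Mapping of periods and intersection form}, Funct. Anal. Appl. \textbf{16} (1982), 83--93.

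\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
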